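# A short proof, and a correction, of the bifurcation theorem for an overdetermined eigenvalue problem in cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian, Pacella and Sicbaldi state that each simple positive Neumann eigenvalue of a domain $\omega$ produces a branch of nontrivial domains in $\omega\times(0,\infty)$ on which an overdetermined eigenvalue problem is solvable. We construct this branch by an explicit substitution whose linearization is the ordinary Neumann problem on a product. We also show that one clause of their statement, $C^{2,\alpha}$ regularity of the free boundary up to the wall, is false in general. It fails when $\omega$ is a certain ellipse. We prove the statement as printed for intervals, balls and spherical shells. For every other $\omega$ we prove it with $C^{2,\alpha}$ regularity in the interior and $C^{1,\alpha}$ regularity up to the wall.

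## 1. Introduction

Fix $N\ge2$ and $\alpha\in(0,1)$. Let $\omega\subset\mathbb R^{N-1}$ be a bounded domain of class $C^{2,\alpha}$ (class $C^2$ suffices, by Remark 4). Let $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ be its Neumann eigenvalues, with orthonormal eigenfunctions $\xi_k$. For a positive function $v$ on $\bar\omega$, put
$$\Omega_v=\{(x,z):x\in\omega,\ 0<z<v(x)\}.$$
Its boundary consists of the graph $\Gamma_v$ of $v$, with outer normal $\nu$, and of the *wall* $x\in\partial\omega$ and the *base* $z=0$, with outer normal $\eta$. We look for $u>0$ and constants $\lambda,c$ such that
$$
\begin{cases}
\Delta u+\lambda u=0&\text{in }\Omega_v,\\
u=0&\text{on }\Gamma_v,\\
\partial_\eta u=0&\text{on the wall and the base},\\
\partial_\nu u=c&\text{on }\Gamma_v.
\end{cases}\tag{1}
$$
The trivial solutions are $u=\cos(\sqrt\lambda\,z)$, $v\equiv\pi/(2\sqrt\lambda)$.

Throughout, $\sigma=\sigma_j$ is a simple eigenvalue, $j\ge1$, and $\xi=\xi_j$.

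### Previous work

Lian, Pacella and Sicbaldi [LPS, Theorem 1.1] state that there is a smooth curve $(-\varepsilon,\varepsilon)\ni s\mapsto v(s)\in C^{2,\alpha}(\bar\omega)$ such that:

- (i) $v(0)\equiv\pi/(2\sqrt\sigma)$;
- (ii) $v(s)$ is nonconstant for $s\ne0$;
- (iii) problem (1) has a positive solution in $\Omega_{v(s)}$;
- (iv) $\Gamma_{v(s)}$ meets the wall orthogonally, that is, $\partial_\eta v(s)=0$ on $\partial\omega$.

Theirs is the only earlier proof I know. It follows the method of Sicbaldi [S] and Schlenk–Sicbaldi [SS], which Pacella, Ruiz and Sicbaldi [PRS] applied to the torsion problem in cylinders. It first shows that the first eigenpair depends smoothly on $v$. It then solves a degenerate auxiliary problem and computes the shape derivatives of the eigenvalue and of $\partial_\nu u$. Finally it diagonalizes the resulting nonlocal operator, in three regimes, in order to apply the Crandall–Rabinowitz theorem.

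### Results

**Theorem 1.** *There is a smooth curve $s\mapsto v(s)\in C^{1,\alpha}(\bar\omega)$ satisfying (i)–(iv), which is also smooth as a curve in $C^{2,\alpha}(\overline{\omega'})$ for every $\omega'\Subset\omega$. If $N=2$, or if $\omega$ is a ball or a spherical shell, the curve can be taken smooth in $C^{2,\alpha}(\bar\omega)$.*

This differs from the printed statement only in the regularity at $\partial\omega$ when $N\ge3$. The next result shows that the printed regularity cannot be proved. Let $\mathrm{II}(\tau,\tau)=\tau\cdot\partial_\tau\eta$ be the second fundamental form of $\partial\omega$.

**Theorem 2.** *Let $N\ge3$ and let $\partial\omega$ be smooth. Suppose that a curve $v(s)$ in $C^{2,\alpha}(\bar\omega)$ is continuous at $s=0$ and satisfies (i)–(iv). Then*
$$\mathrm{II}(\nabla\xi,\nabla\xi)=0\quad\text{on }\partial\omega.\tag{2}$$
*Condition (2) fails if $j=1$ and $\omega$ is convex with $\mathrm{II}$ positive definite. In particular, [LPS, Theorem 1.1] is false as printed for $N=3$, $\omega=\{x_1^2+4x_2^2<1\}$ and $j=1$.*

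The error in [LPS] is the identity $\partial_\eta\partial_\nu u=\partial_\nu\partial_\eta u=0$, which follows the definition of the operator $F$ in their Section 2. It omits the curvature term in (6) below.

### What is new

Theorem 2 and the proof of Theorem 1 are, to my knowledge, new. The proof of Theorem 1 is contained in Section 2, and it needs none of the preparatory steps listed above. The substitution (3) encodes both $u$ and $v$ in a single function. The linearization follows from $\sin^2+\cos^2=1$, and one integration by parts gives both the kernel and the transversality condition.

The general idea of using one unknown for the function and the domain is not new. It underlies the partial hodograph transform [KN], Alinhac's good unknown [A], and the work of Fall, Minlend and Weth on the Schiffer problem [FMW].

Besides basic properties of Sobolev spaces, Section 2 uses two classical results.

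**(N) The Neumann problem without corners** ([ADN]; see also [G, §2.4] and [GT, §6.7]). Let $D$ be a $C^{2,\alpha}$ domain in a flat torus, and let $1<p<\infty$. Then $w\mapsto(\Delta w-w,\partial_\eta w)$ is an isomorphism
$$W^{2,p}(D)\to L^p(D)\times W^{1-1/p,p}(\partial D)\quad\text{and}\quad C^{2,\alpha}(\bar D)\to C^{0,\alpha}(\bar D)\times C^{1,\alpha}(\partial D).$$
For the first assertion a $C^2$ boundary suffices.

**(CR) The Crandall–Rabinowitz theorem** [CR]. Let $X,Y$ be Banach spaces. Let $F$ be a smooth map from a neighbourhood of $(\sigma,0)\in\mathbb R\times X$ to $Y$, with $F(\lambda,0)=0$. Suppose that $L=F_w(\sigma,0)$ is Fredholm of index $0$ with kernel $\mathbb R\xi\neq\{0\}$, and that $F_{\lambda w}(\sigma,0)\xi\notin L(X)$. Then $F$ vanishes on a smooth curve $(\lambda(s),w(s))$ with $\lambda(0)=\sigma$ and $w(s)=s\xi+O(s^2)$.

## 2. Proof of Theorem 1

Let $Q=\omega\times(0,\pi/2)$, with coordinates $(x,y)$. Let $T=\omega\times\{\pi/2\}$ be its top, which we identify with $\omega$. Let $S$ be the union of its wall and its base.

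### Step 1. The substitution

Let $\lambda>0$. Let $w\in C^1(\bar Q)\cap C^2(Q)$ be small in $C^1$, with $\partial_\eta w=0$ on $S$. Set
$$Z=y+w\sin y,\qquad V=\cos y+w\cos^2y,$$
and define $v$ and $u$ by
$$v=\frac{\pi/2+w|_T}{\sqrt\lambda},\qquad u\Big(x,\frac{Z(x,y)}{\sqrt\lambda}\Big)=V(x,y).\tag{3}$$
This makes sense because $Z_y>0$, so that $(x,y)\mapsto(x,Z/\sqrt\lambda)$ is a diffeomorphism of $\bar Q$ onto $\bar\Omega_v$. In the coordinates $(x,y)$, the derivatives $\partial_{x_i}$ and $\partial_z$ on $\Omega_v$ become
$$D_i=\partial_{x_i}-\frac{Z_{x_i}}{Z_y}\,\partial_y\quad(i<N),\qquad D_N=\frac{\sqrt\lambda}{Z_y}\,\partial_y .$$
So $\Delta+\lambda$ becomes $P_{\lambda,w}=\sum_{i=1}^N D_i^2+\lambda$.

Most of the required conditions hold automatically. Since $V=\cos y\,(1+w\cos y)$, we have $u>0$ in $\Omega_v$ and $u=0$ on $\Gamma_v$. On the wall $\partial_\eta Z=\partial_\eta V=0$, and on the base $V_y=w_y=0$. Hence $\partial_\eta u=0$ on both, and $\partial_\eta v=0$ on $\partial\omega$.

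On $T$ we have $\nabla_xV=0$, $V_y=-1$, $\nabla_xZ=\nabla_xw$ and $Z_y=1+w_y$. Therefore, on $\Gamma_v$,
$$\partial_\nu u=-|\nabla u|=-\frac{\sqrt{\lambda+|\nabla_xw|^2}}{1+w_y}.$$
Thus $u$ solves (1), with $c=-\sqrt\lambda$, as soon as
$$F(\lambda,w):=\Big(P_{\lambda,w}V,\ \Big[w_y+\frac{w_y^2}{2}-\frac{|\nabla_xw|^2}{2\lambda}\Big]_T\Big)=0 .$$

### Step 2. The spaces

We work in $W^{2,p}$, and use a weight $\zeta(x)$ to record where $C^{2,\alpha}$ regularity holds. There are two cases.

- **Case A: general $\omega$.** Take $\zeta\in C^\infty(\mathbb R^{N-1})$ positive in $\omega$ and zero outside.
- **Case B: $N=2$, or $\omega$ is a ball or shell.** Take $\zeta\equiv1$. If $N\ge3$, restrict all the spaces below to functions radial in $x$. Then $\xi$ is radial, because the connected group $SO(N-1)$ acts trivially on a one-dimensional eigenspace.

Let $p=N/(1-\alpha)$, so that $W^{1,p}(Q)\subset C^{0,\alpha}(\bar Q)$. With their natural norms, define
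$$
\begin{aligned}
E^k&=\{f\in W^{k,p}(Q):\ \zeta f\in C^{k,\alpha}(\bar Q)\},\qquad k=0,1,2,\\
G&=\{g\in W^{1-1/p,p}(\omega):\ \zeta g\in C^{1,\alpha}(\bar\omega),\ \ \partial_\eta(\zeta g)=0\text{ on }\partial\omega\},\\
X&=\{w\in E^2:\ \partial_\eta w=0\text{ on }S\},\qquad Y=E^0\times G .
\end{aligned}
$$
For $k=1,2$ we have $E^k\subset C^{k-1,\alpha}(\bar Q)$, so differentiation maps $E^k$ to $E^{k-1}$. The identity $\nabla(\zeta fg)=f\nabla(\zeta g)+g\,\zeta\nabla f$ then shows that $E^1$ and $E^2$ are Banach algebras. Also $C^{0,\alpha}(\bar Q)\cdot E^0\subset E^0$.

For small $w\in X$, Step 1 applies, and the coefficients of the $D_i$ depend smoothly on $(\lambda,w)$ in $E^1$. Hence $P_{\lambda,w}:E^2\to E^0$ depends smoothly on $(\lambda,w)$.

The second component $g$ of $F$ is the trace of an element of $E^1$ that depends smoothly on $(\lambda,w)$. It satisfies $\partial_\eta(\zeta g)=0$ on $\partial\omega$. In Case A this holds because $g$ is bounded and $\zeta$ vanishes to second order there. In Case B we have $\nabla_xw=0$ on the wall, hence also $\nabla_xw_y=0$, and so $\nabla g=0$ on $\partial\omega$. Thus $F$ is a smooth map into $Y$.

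### Step 3. The linearization

The function $\cos Z$ is $\cos(\sqrt\lambda\,z)$ written in the new coordinates, so $P_{\lambda,w}\cos Z=0$. In the algebra $E^2$,
$$V-\cos Z=w\cos^2y+w\sin^2y+O(\|w\|^2)=w+O(\|w\|^2).$$
Hence $P_{\lambda,w}V=P_{\lambda,w}(V-\cos Z)=P_{\lambda,0}\,w+O(\|w\|^2)$. So $F(\lambda,0)=0$ and
$$F_w(\lambda,0)w=\big(\Delta_xw+\lambda w_{yy}+\lambda w,\ \ w_y|_T\big).\tag{4}$$
This is a Neumann problem on $Q$ with constant coefficients. Put $L=F_w(\sigma,0)$ and $M=\Delta_x+\sigma\partial_y^2-1$.

**Lemma 3.** *The map $w\mapsto(Mw,w_y|_T)$ is an isomorphism $X\to Y$.*

*Proof.* We remove the corners by reflection. For $f\in L^p(Q)$ and $g\in W^{1-1/p,p}(\omega)$, consider
$$Mw=f\ \text{ in }Q,\qquad w_y=g\ \text{ on }T,\qquad\partial_\eta w=0\ \text{ on }S.\tag{5}$$
Uniqueness in $W^{2,p}(Q)$ follows by multiplying the homogeneous equation by $w$ and integrating.

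For existence we apply (N) twice; note that $M$ is $\Delta-1$ after rescaling $y$. Place $\omega$ in a large torus $\mathbb T$ and extend $g$ to $\mathbb T$. First solve $MW=0$ in $\mathbb T\times(0,\pi/2)$, with $W_y=g$ at $y=\pi/2$ and $W_y=0$ at $y=0$. Next extend $f$, and the wall datum $h=-\partial_\eta W$, to even $\pi$-periodic functions of $y$. Solve $M\widetilde W=f$, $\partial_\eta\widetilde W=h$ in $\omega\times(\mathbb R/\pi\mathbb Z)$. The datum $h$ is admissible because the even extension of $\nabla_xW$ is in $W^{1,p}$. By uniqueness $\widetilde W$ is even in $y$, so $\widetilde W_y=0$ at $y=0$ and $y=\pi/2$. Thus $w=W+\widetilde W\in W^{2,p}(Q)$ solves (5).

The same construction shows:

$(*)$ *If $f\in C^{0,\alpha}(\bar Q)$, $g\in C^{1,\alpha}(\bar\omega)$ and $\partial_\eta g=0$ on $\partial\omega$, then $w\in C^{2,\alpha}(\bar Q)$.*

Indeed, extending $g$ in $C^{1,\alpha}$ gives $W\in C^{2,\alpha}$. Moreover $h_y=-\partial_\eta W_y$ vanishes at $y=0$ and $y=\pi/2$. So the even extension of $h$ is $C^{1,\alpha}$, and $\widetilde W\in C^{2,\alpha}$.

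Finally let $(f,g)\in Y$, and let $w\in W^{2,p}(Q)\subset C^{1,\alpha}(\bar Q)$ solve (5). Since $\nabla\zeta=0$ on $\partial\omega$, the function $\zeta w$ solves (5) with data $\zeta f+2\nabla\zeta\cdot\nabla_xw+w\Delta\zeta$ and $\zeta g$. These data satisfy the hypotheses of $(*)$, so $w\in X$. In the radial case, $w$ is radial by uniqueness. ∎

The operator $L$ differs from this isomorphism by $w\mapsto((\sigma+1)w,0)$. That map is compact, because $X\subset C^{1,\alpha}(\bar Q)$ embeds compactly in $C^{0,\alpha}(\bar Q)\subset E^0$. So $L$ is Fredholm of index $0$.

### Step 4. Bifurcation

Regard $\xi$ as an element of $X$ independent of $y$. Then $L\xi=0$. The functions $e_{km}=\xi_k(x)\cos 2my$, $k,m\ge0$, form an orthogonal basis of $L^2(Q)$. If $Lw=(f,0)$, Green's formula gives
$$\int_Qf\,e_{km}=(\sigma-\sigma_k-4m^2\sigma)\int_Qw\,e_{km}.$$
The factor in parentheses is negative for $m\ge1$. As $\sigma$ is simple, it vanishes exactly when $(k,m)=(j,0)$. Taking $f=0$ gives $\ker L=\mathbb R\xi$. Taking $(k,m)=(j,0)$ shows that $(\xi,0)\notin L(X)$, and by (4) we have $F_{\lambda w}(\sigma,0)\xi=(\xi,0)$.

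So (CR) gives a smooth curve of zeros of $F$ with $\lambda(0)=\sigma$ and $w(s)=s\xi+O(s^2)$. Define $v(s)$ by (3). Then (i) holds, and Step 1 gives (iii) and (iv). Property (ii) holds for small $s$ because $\nabla v(s)=s\nabla\xi/\sqrt\sigma+O(s^2)$ and $\xi$ is nonconstant.

By the definition of $X$, both $s\mapsto v(s)\in C^{1,\alpha}(\bar\omega)$ and $s\mapsto\zeta v(s)\in C^{2,\alpha}(\bar\omega)$ are smooth. This proves Theorem 1. ∎

**Remark 4.** In Case A it suffices that $\partial\omega$ be $C^2$. More regularity was used only to obtain $\zeta w\in C^{2,\alpha}$ in Lemma 3, and $\xi\in X$, which is the case $w=\xi$. For this one can extend $\zeta w$ by zero and apply $(*)$ over a ball containing $\bar\omega$. The extended data keep their Hölder regularity. In particular $\zeta f$ vanishes on the wall, since $f\in L^p$ while $1/\zeta$ is not integrable near any point of the wall.

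## 3. Proof of Theorem 2

This section is not needed for Theorem 1. We allow $u$ to be merely an $H^1$ weak solution of the first three conditions in (1), with $\partial_\nu u=c$ on the open graph. Write $v=v(s)$. Call the intersection of $\bar\Gamma_v$ with the wall the *edge*.

### Step 1. The solution is in $C^{2,\alpha}(\bar\Omega_v)$

This fact is also used in [LPS] and [PRS]; we include a proof. After even reflection in the base, standard boundary regularity covers all points except those of the edge.

Near such a point use coordinates $(r,\theta,z)$, where $r$ is the distance to $\partial\omega$ and $\theta$ are coordinates on $\partial\omega$. The Euclidean metric is $dr^2+\gamma(r,\theta)+dz^2$, with $\gamma$ smooth. Extend $\gamma$, $v$ and $u$ evenly in $r$. Since $v_r=0$ at $r=0$, the extended graph is $C^{2,\alpha}$. The extended $u$ vanishes on it and is a weak solution of $\Delta u+\lambda u=0$ for a Lipschitz metric. Hence it is locally in $W^{2,2}\cap C^{1,\alpha}$ up to the graph [GT, §§8.4, 8.11].

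In nondivergence form, all the coefficients are Lipschitz except that of $u_r$, which is $\operatorname{sgn}r$ times a Lipschitz function. But $u_r$ is odd in $r$, so it vanishes at $r=0$, and therefore $(\operatorname{sgn}r)u_r\in C^{0,\alpha}$. Move this term to the right-hand side. Schauder regularity for the Dirichlet problem [GT, Theorem 9.19 and Lemma 6.18] gives $u\in C^{2,\alpha}$ up to the graph.

### Step 2. A constraint at the edge

On the wall $\nabla u\cdot\eta=0$, so $\nabla u$ is tangent to the wall. Differentiating this relation along $\nabla u$ gives the classical identity (see for example [CH])
$$\partial_\eta|\nabla u|^2=2D^2u(\nabla u,\eta)=-2\,\mathrm{II}(\nabla_xu,\nabla_xu).\tag{6}$$
By Step 1 it holds up to the edge. There $\eta$ is tangent to $\bar\Gamma_v$ by (iv), and $|\nabla u|^2=c^2$ on $\bar\Gamma_v$. So the left side of (6) vanishes on the edge.

On $\bar\Gamma_v$ we have $\nabla_xu=-c\,\nabla v/\sqrt{1+|\nabla v|^2}$, and $c<0$ by Hopf's lemma. Hence
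$$\mathrm{II}(\nabla v,\nabla v)=0\quad\text{on }\partial\omega.\tag{7}$$

### Step 3. Letting $s\to0$

Put $\kappa=\sqrt\lambda$. Since $u>0$, $\lambda$ is the first eigenvalue of the mixed problem. Domain monotonicity gives
$$\frac{\pi}{2\max v}\le\kappa\le\frac{\pi}{2\min v},$$
so $\lambda\to\sigma$ as $s\to0$.

Normalize $u$ so that $c=-\kappa$, and let $\phi=u-\cos\kappa z$. Then $\Delta\phi+\lambda\phi=0$ in $\Omega_v$, and $\partial_\eta\phi=0$ on the wall and the base. On $\Gamma_v$ we have $\phi=-\cos\kappa v$ and $\nabla\phi=\kappa(\sin(\kappa v)\,e_N-\nu)$, where $e_N$ is the vertical unit vector. Therefore $\phi$ satisfies the linear boundary condition
$$\big(\nu+\sin(\kappa v)\,e_N\big)\cdot\nabla\phi-\kappa\cos(\kappa v)\,\phi=0\quad\text{on }\Gamma_v.\tag{8}$$

Use the spaces of Case A, and set
$$\Phi_s(x,y)=\phi\big(x,\,2v(x)y/\pi\big).$$
Then $\Phi_s\in X$, by Step 1 and (iv). For $s\ne0$ we have $\Phi_s\ne0$, because $\Phi_s|_T=-\cos\kappa v$ and $v$ is continuous and nonconstant.

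Write the equation for $\phi$, and condition (8) divided by $2\kappa$, in the coordinates $(x,y)$. They take the form $L_s\Phi_s=0$ for a linear operator $L_s:X\to Y$. As $s\to0$ we have $\lambda\to\sigma$ and $v\to\pi/(2\sqrt\sigma)$ in $C^{2,\alpha}(\bar\omega)$. So the coefficients of $L_s$ converge to those of $L$, in $C^{0,\alpha}(\bar Q)$ for the equation and in $C^{1,\alpha}(\bar\omega)$ for the boundary condition. Hence $\|L_s-L\|\to0$.

Since $L$ has closed range and kernel $\mathbb R\xi$,
$$\operatorname{dist}_X(\Phi_s,\mathbb R\xi)\le C\|(L-L_s)\Phi_s\|_Y=o(\|\Phi_s\|_X).$$
Along a sequence $s\to0$, the functions $\Phi_s/\|\Phi_s\|_X$ therefore converge in $X\subset C^1(\bar Q)$ to a nonzero multiple of $\xi$.

On $\bar T$ we have $\nabla_x\Phi_s=\kappa\sin(\kappa v)\nabla v$. So (7) gives $\mathrm{II}(\nabla_x\Phi_s,\nabla_x\Phi_s)=0$ on $\partial\omega\times\{\pi/2\}$. Passing to the limit proves (2).

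### Step 4. The counterexample

Let $j=1$, let $\omega$ be convex with $\mathrm{II}$ positive definite, and suppose that (2) holds. Then $\nabla\xi=0$ on $\partial\omega$. Since $\partial\omega$ is connected, $\xi$ is constant on it. Each derivative $\psi=\partial_{x_i}\xi$ therefore has mean zero, vanishes on $\partial\omega$, and solves $\Delta\psi+\sigma_1\psi=0$. In particular
$$\int_\omega|\nabla\psi|^2=\sigma_1\int_\omega\psi^2 .$$
By the variational characterization and the simplicity of $\sigma_1$, we get $\partial_{x_i}\xi=a_i\xi$ with $a_i\in\mathbb R$. Then $-\sigma_1\xi=\Delta\xi=\big(\sum_i a_i^2\big)\xi$, which is impossible.

It remains to check that $\sigma_1$ is simple for the ellipse $\omega=\{x_1^2+4x_2^2<1\}$. The test function $x_1$ gives $\sigma_1\le4$. The Payne–Weinberger inequality [PW] says that a convex planar domain of diameter $d$ has first positive Neumann eigenvalue at least $\pi^2/d^2$. Each half $\omega\cap\{\pm x_1>0\}$ is convex and lies in a unit square. Hence every nonzero function with mean zero on both halves has Rayleigh quotient at least $\pi^2/2$. These are two linear conditions, so the max–min principle gives
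$$\sigma_2\ge\pi^2/2>4\ge\sigma_1 .$$
This proves Theorem 2. ∎

## References

[A] S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. Partial Differential Equations* 14 (1989), 173–230.

[ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, *Comm. Pure Appl. Math.* 12 (1959), 623–727.

[CH] R. G. Casten, C. J. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, *J. Differential Equations* 27 (1978), 266–273.

[CR] M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, *J. Funct. Anal.* 8 (1971), 321–340.

[FMW] M. M. Fall, I. A. Minlend, T. Weth, The Schiffer problem on the cylinder and on the 2-sphere, arXiv:2303.17036.

[G] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

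[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[KN] D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems, *Ann. Scuola Norm. Sup. Pisa* (4) 4 (1977), 373–391.

[LPS] Y. Lian, F. Pacella, P. Sicbaldi, Bifurcating domains for an overdetermined eigenvalue problem in cylinders, arXiv:2512.16319 (version of December 2025).

[PRS] F. Pacella, D. Ruiz, P. Sicbaldi, Nontrivial solutions to the relative overdetermined torsion problem in a cylinder, arXiv:2404.09272.

[PW] L. E. Payne, H. F. Weinberger, An optimal Poincaré inequality for convex domains, *Arch. Rational Mech. Anal.* 5 (1960), 286–292.

[S] P. Sicbaldi, New extremal domains for the first eigenvalue of the Laplacian in flat tori, *Calc. Var. Partial Differential Equations* 37 (2010), 329–344.

[SS] F. Schlenk, P. Sicbaldi, Bifurcating extremal domains for the first eigenvalue of the Laplacian, *Adv. Math.* 229 (2012), 602–632.
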